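\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lemsine}{sl}

\begin{document}

\title[An elementary proof of an elliptic hook-length formula]{Bilabelled increasing trees and an elementary proof of an elliptic hook-length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Increasing trees, Hook-length formulas, Gaussian integers, Lattice sums, Partial fractions}
\subjclass[2020]{05C05, 05A15, 05A19}

\begin{abstract}
Kuba and Panholzer expressed the generating function of strict-binary bilabelled increasing trees by the Weierstrass-$\wp$ function and by the lemniscate sine. From this they obtained a lattice sum for the number of such trees and an elliptic hook-length formula. We prove all of these statements without the theory of elliptic functions. When the generating function of the lattice sums is squared, the mixed terms cancel by a rotational symmetry, and what remains is the differential equation of the trees. A single real integral then gives both the normalizing constant and the lemniscate sine.
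\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bilabelled increasing trees and hook-length formul\ae}
Let $\tau$ be an ordered rooted tree with $|\tau|=n$ nodes. An \emph{increasing $k$-labelling} of $\tau$ distributes the integers $1,\dots,kn$ among the nodes, $k$ to each, so that all labels of a node exceed all labels of its parent. For $k=1$ these are the classical increasing trees, see~\cite{BFS}. The case $k=2$ of \emph{bilabelled} trees comes from~\cite{KP2012}, and the general theory is due to Kuba and Panholzer~\cite{KP}.

The \emph{hook-length} $h_v$ of a node $v$ is the size of the subtree with root $v$. Let $\mathcal{S}(n)$ be the set of \emph{strict-binary} trees of size $n$, i.e., of ordered trees in which every node has zero or two children. Among the enumeration results of~\cite{KP}, the one singled out in its introduction is the elliptic hook-length formula
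\begin{equation}\label{eq:hook}
\begin{split}
\sum_{\tau\in\mathcal{S}(n)}\prod_{v\in\tau}\frac{1}{2h_v(2h_v-1)}
&=\frac{(2n+1)\,2^{3n+4}\pi^{n+1}}{3^{\frac{n-1}{2}}\,\Gamma(\frac14)^{4n+4}}\\
&\quad\times\sum_{n_1,n_2\in\Z}\frac{1}{(1+n_1+n_2+i(n_1-n_2))^{2n+2}}.
\end{split}
\end{equation}
It is derived from \cite[Theorem~6]{KP}, which describes the strict-binary bilabelled increasing trees in four ways: by a recurrence, by a lattice sum, by the lemniscate sine and by the Weierstrass-$\wp$ function. In this work we give a short and self-contained proof of all four descriptions (Theorem~\ref{thm:main}) and of~\eqref{eq:hook}.

\subsection{Earlier work}
The proof in~\cite{KP} starts from the equation $T''=1+T^2$ for the generating function and solves it by the Weierstrass theory. It needs
\begin{itemize}
\item the differential equation of $\wp$ and the description of its general solution,
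\item the periods belonging to the invariants $g_2=-1$, $g_3=0$, which are taken from the tables~\cite{AS},
\item the correspondence between half-periods and the roots of $4x^3-g_2x-g_3$, which locates the double zero of $\wp$.
\end{itemize}
The lemniscate sine is treated separately, by another differential equation.

The lattice sums in~\eqref{eq:hook} are rational multiples of the sums over all non-zero Gaussian integers that Hurwitz~\cite{Hurwitz} evaluated, again by means of $\wp$. One can also reach the lattice from the differential equation of the lemniscate sine, using duplication formul\ae{} and Schwarz reflection, see Robinson~\cite{Robinson}. Bilabelled trees have since been related to increasing diamonds~\cite{BDFGH,KP2020} and to generalized hyperbolic functions~\cite{Deb}, but we are not aware of a second proof of the theorem.

\subsection{The approach}
We begin with the lattice sums and verify directly that, up to scaling, their generating function satisfies the equation of the trees. The scaling factor is then visibly the point at which $T$ becomes infinite, so one integration determines it. None of the three facts listed above is needed, and neither is double periodicity or Liouville's theorem. Our tools are partial fractions, the rearrangement of absolutely convergent series, and Euler's Beta integral.

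Multiplying lattice sums by means of partial fractions is an idea of Eisenstein, see Weil~\cite{Weil}; for later uses see Zagier~\cite{Zagier} and Hirose, Sato and Tasaka~\cite{HST}. Vanishing conditions on poles like the second identity of Lemma~\ref{lem:cancel} occur in the work of Airault, McKean and Moser~\cite{AMM}. Computing a period by a real integral is classical as well. Our contribution is the short route through these ideas. We apply Eisenstein's device directly to the odd Gaussian integers, and subtract the constant term of each summand \emph{before} multiplying. The double sum then converges absolutely, and symmetry alone evaluates its mixed terms.

\subsection{Notation}
We write $[z^m]f$ for the coefficient of $z^m$ in the expansion of $f$ at the origin, and $x^{\underline{k}}=x(x-1)\cdots(x-k+1)$. Of the special functions in the theorem we use only the definitions. The lemniscate sine $\lemsine$ is the inverse, near the origin, of $s\mapsto\int_0^s(1-t^4)^{-1/2}\,dt$, and the lemniscate constant is $\varpi=\Gamma(\frac14)^2/(2\sqrt{2\pi})$. For a lattice $L\subset\C$ one sets
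\[
\wp_L(z)=\frac1{z^2}+\sum_{\omega}\Big(\frac1{(z-\omega)^2}-\frac1{\omega^2}\Big),\quad
g_2=60\sum_{\omega}\frac1{\omega^{4}},\quad
g_3=140\sum_{\omega}\frac1{\omega^{6}},
\]
with $\omega$ ranging over $L\setminus\{0\}$. The customary name of $\wp_L(z)$ in terms of these invariants is $\wp(z;g_2,g_3)$.

\section{Generating functions of multilabelled increasing trees}

The combinatorial input is the usual decomposition at the root, as in~\cite{KP}; compare also~\cite{JY}. It takes no more space for arbitrary $k$ and arbitrary degree-weights, so we give it in that generality. For a power series $\varphi(t)=\sum_{r\ge0}\varphi_rt^r$, let $w(\tau)=\prod_{v\in\tau}\varphi_{\deg(v)}$, where $\deg(v)$ counts the children of $v$. Let $\ell(\tau)$ be the number of increasing $k$-labellings of $\tau$, and put
\[
T_n=\sum_{|\tau|=n}w(\tau)\ell(\tau),\qquad T(z)=\sum_{n\ge1}T_n\frac{z^{kn}}{(kn)!}.
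\]

\begin{prop}\label{prop:trees}
As formal power series, $T^{(k)}=\varphi(T)$. Moreover,
\[
\frac{T_n}{(kn)!}=\sum_{|\tau|=n}\prod_{v\in\tau}\frac{\varphi_{\deg(v)}}{(kh_v)^{\underline{k}}}.
\]
\end{prop}

\begin{proof}
Let $\tau_1,\dots,\tau_r$ be the subtrees attached to the root of $\tau$. The root receives the $k$ smallest labels, and the others may be split arbitrarily among the $\tau_j$. For $a(\tau)=w(\tau)\ell(\tau)/(k|\tau|)!$ this means that
\[
(k|\tau|)^{\underline{k}}\;a(\tau)=\varphi_r\,a(\tau_1)\cdots a(\tau_r).
\]
Multiplying by $z^{k|\tau|-k}$ and summing over $\tau$ gives the first claim. Iterating the relation down to the leaves gives the second.
\end{proof}

\section{Sums over the odd Gaussian integers}

We split $\Z[i]$ into its even and its odd elements,
\[
\Lambda=(1+i)\Z[i]=\Z(1+i)+\Z(1-i),\qquad P=1+\Lambda.
\]
Both sets are invariant under conjugation and under multiplication by $i$. Throughout, $p$ and $q$ range over $P$. The sums
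\[
\sigma_m=\sum_{p}p^{-m},\qquad m\ge3,
\]
converge absolutely, and the double sum in~\eqref{eq:hook} is $\sigma_{2n+2}$. By the two symmetries, $\sigma_m$ is real, and it vanishes unless $4\mid m$. As $\pm1,\pm i$ are the only points of $P$ with $|p|\le1$, we have
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\sigma_{4m}=4.
\end{equation}
We define $f_p(z)=(z-p)^{-2}-p^{-2}$ and, for $|z|<1$,
\[
F(z)=\sum_pf_p(z)=\sum_{n\ge1}(2n+1)\sigma_{2n+2}\,z^{2n}.
\]

\begin{lemma}\label{lem:cancel}
For every $p\in P$,
\[
\sum_{q\ne p}f_q(p)=\frac1{p^2},\qquad \sum_{q\ne p}f_q'(p)=0.
\]
The corresponding sums of absolute values are $O(|p|)$ and $O(1)$, uniformly in $p$.
\end{lemma}

\begin{proof}
Put $a=1/(q-p)$ and $b=1/q$, and note that $q-p$ runs through $\Lambda\setminus\{0\}$. Since $f_q'(p)=2a^3$ and $-\Lambda=\Lambda$, the claims on the second sum follow. Further,
\[
|f_q(p)|=|a^2-b^2|=|p\,ab\,(a+b)|\le|p|\,(|a|^3+|b|^3),
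\]
which gives the bound for the first sum.

Rotation through a right angle changes the sign of a square. Hence $\sum a^2$ over $0<|q-p|\le R$ vanishes, and so does $\sum b^2$ over $|q|\le R$. For fixed $p$ and $R\to\infty$, the discs of radius $R$ around $p$ and around $0$ differ in $O(R)$ points of $P$, each with $b^2=O(R^{-2})$. Taking account of the omitted point $q=p$, we get
\[
\sum_{0<|q-p|\le R}(a^2-b^2)=\frac1{p^2}+O(R^{-1}).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lattice}
The series $F$ satisfies $F''=6\sigma_4+6F^2$.
\end{prop}

\begin{proof}
The coefficients of $z^0$ and $z^1$ agree, because $F=3\sigma_4z^2+O(z^6)$. Fix $m\ge2$ and expand $[z^m]F^2=\sum_{p,q}[z^m]f_pf_q$. Since
\[
f_p^2=\frac{f_p''}{6}-\frac{2}{p^2(z-p)^2}+\frac1{p^4},
\]
the terms with $p=q$ contribute $\frac16[z^m]F''-2(m+1)\sigma_{m+4}$. For $p\ne q$ we have the partial fraction decomposition
\[
f_pf_q=r_{pq}+r_{qp}+\frac1{p^2q^2},\qquad
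r_{pq}=\frac{f_q(p)}{(z-p)^2}+\frac{f_q'(p)}{z-p},
\]
where $[z^m]r_{pq}=(m+1)f_q(p)\,p^{-m-2}-f_q'(p)\,p^{-m-1}$. By Lemma~\ref{lem:cancel},
\[
\sum_{q\ne p}[z^m]r_{pq}=(m+1)\,p^{-m-4},\qquad
\sum_{q\ne p}\big|[z^m]r_{pq}\big|=O(|p|^{-m-1}).
\]
The bound is summable over $p$, so we may rearrange freely. Thus the terms with $p\ne q$ contribute $2(m+1)\sigma_{m+4}$, and altogether $[z^m]F^2=\frac16[z^m]F''$.
\end{proof}

\section{Strict-binary bilabelled increasing trees}

From now on $k=2$ and $\varphi(t)=1+t^2$, so that $T_n$ counts the strict-binary bilabelled increasing trees with $n$ nodes.

\begin{theorem}[Kuba and Panholzer~\cite{KP}]\label{thm:main}
The numbers $T_n$ and their generating function $T(z)=\sum_{n\ge1}T_n\frac{z^{2n}}{(2n)!}$ have the following descriptions.
\begin{enumerate}
\item[(a)] We have $T_1=1$ and $T_n=\sum_{j=1}^{n-2}\binom{2n-2}{2j}T_jT_{n-1-j}$ for $n\ge2$.
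\item[(b)] For $n\ge1$,
\[
T_n=\frac{(2n+1)!\,2^{3n+4}\pi^{n+1}}{3^{\frac{n-1}{2}}\,\Gamma(\frac14)^{4n+4}}
\sum_{n_1,n_2\in\Z}\frac{1}{(1+n_1+n_2+i(n_1-n_2))^{2n+2}}.
\]
\item[(c)] In terms of the lemniscate sine,
\[
T(z)=\sqrt3\,i\,\lemsine^2\Big(\frac{z}{3^{1/4}(1+i)}\Big).
\]
\item[(d)] The lattice $\varpi\Lambda$ has the invariants $g_2=-1$, $g_3=0$, and in terms of its Weierstrass function,
\[
T(z)=\frac6{\sqrt3}\,\wp\big(3^{-1/4}z+\varpi;-1,0\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first values of $T_n$ are $1,0,6,0,336,0,77616$; see \href{https://oeis.org/A144849}{A144849} in the OEIS. According to~\cite{KP}, the link between these numbers and $\lemsine^2$ goes back to M.~Somos.
\end{remark}

\begin{proof}
(a) Proposition~\ref{prop:trees} gives $T''=1+T^2$. Compare coefficients.

\smallskip
(b) Choose $\rho\in\C$ with $\rho^4=36\sigma_4$. By Propositions~\ref{prop:trees} and~\ref{prop:lattice}, both $\rho^2T(\rho z)$ and $6F(z)$ solve $y''=\rho^4+y^2$ with $y(0)=y'(0)=0$. These conditions determine the coefficients of $y$ recursively. Hence $\rho^2T(\rho z)=6F(z)$, that is,
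\begin{equation}\label{eq:scale}
\rho^{2n+2}\,T_n=6\,(2n+1)!\,\sigma_{2n+2},\qquad n\ge1.
\end{equation}
Take $2n+2=4m$ with $m$ large and odd. Then \eqref{eq:limit} and $T_n\ge0$ show that $(36\sigma_4)^m>0$. So $\sigma_4>0$, and we may choose $\rho>0$. Now \eqref{eq:limit} and~\eqref{eq:scale} show that $T(z)$ converges for $0\le z<\rho$ and tends to infinity as $z\uparrow\rho$.

On $(0,\rho)$ both $T$ and $T'$ are positive, and integrating $2T'T''=2T'(1+T^2)$ gives $(T')^2=2T+\frac23T^3$. If we write $T=\sqrt3\,u^2$ with $u>0$, this becomes $\sqrt2\,3^{1/4}u'=\sqrt{1+u^4}$. Therefore
\begin{equation}\label{eq:integral}
z=\sqrt2\,3^{1/4}\int_0^{u(z)}\frac{dt}{\sqrt{1+t^4}},\qquad 0<z<\rho.
\end{equation}
Let $z\uparrow\rho$ and substitute $x=t^4$. The Beta integral yields
\[
\rho=\frac{\sqrt2\,3^{1/4}}{4}\int_0^\infty\frac{x^{-3/4}\,dx}{(1+x)^{1/2}}
=\frac{\sqrt2\,3^{1/4}}{4}\cdot\frac{\Gamma(\frac14)^2}{\Gamma(\frac12)}=3^{1/4}\varpi.
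\]
Inserting $\rho^2=\sqrt3\,\Gamma(\frac14)^4/(8\pi)$ into~\eqref{eq:scale} proves (b).

\smallskip
(c) Substitute $t=\zeta s$ in~\eqref{eq:integral}, where $\zeta=(1+i)/\sqrt2$, so that $\zeta^2=i$ and $\zeta^4=-1$. For small $z>0$ we get
\[
\frac{z}{3^{1/4}(1+i)}=\int_0^{u/\zeta}\frac{ds}{\sqrt{1-s^4}}.
\]
Thus $u/\zeta$ is the lemniscate sine of the left-hand side. Since $T=\sqrt3\,i\,(u/\zeta)^2$, formula (c) holds for small $z>0$, and hence as an identity of power series.

\smallskip
(d) Termwise subtraction gives $\wp_\Lambda(z+1)-\wp_\Lambda(1)=F(z)$. With $q=1-\omega$, Lemma~\ref{lem:cancel} shows that $\wp_\Lambda(1)=1-\sum_{q\ne1}f_q(1)=0$. Consequently
\[
T(z)=\frac6{\rho^2}\,F\Big(\frac z\rho\Big)=\frac6{\rho^2}\,\wp_\Lambda\Big(\frac z\rho+1\Big)
=\frac6{\sqrt3}\,\wp_{\varpi\Lambda}\big(3^{-1/4}z+\varpi\big).
\]
The lattice $\varpi\Lambda$ has $g_3=0$, because $i\Lambda=\Lambda$. Finally, let $G=\sum_{0\ne\omega\in\Lambda}\omega^{-4}$. From $\Lambda=(1+i)(\Lambda\cup P)$ we get $G=-\frac14(G+\sigma_4)$. Hence $G=-\sigma_4/5=-\rho^4/180=-\varpi^4/60$, and $g_2=60\,\varpi^{-4}G=-1$.
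\end{proof}

Part (b), divided by $(2n)!$, and the second claim of Proposition~\ref{prop:trees} give the hook-length formula.

\begin{coroll}
Formula~\eqref{eq:hook} holds for all $n\ge1$.
\end{coroll}

The version for labelled trees, as displayed in the introduction of~\cite{KP}, follows on multiplying both sides by $n!$.

\section*{Outlook}
Lemma~\ref{lem:cancel} depends on the rotational symmetry of the square lattice. The general binary and ternary families in~\cite{KP} usually lead to lattices without this symmetry, and we have not treated them. It would be interesting to know whether they admit an equally direct argument.

\begin{thebibliography}{00}

\bibitem{AS}
M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, Dover, New York, 1972.

\bibitem{AMM}
H.~Airault, H.~P.~McKean and J.~Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, \emph{Communications on Pure and Applied Mathematics} 30, 95--148, 1977.

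\bibitem{BFS}
F.~Bergeron, P.~Flajolet and B.~Salvy, Varieties of increasing trees, \emph{Lecture Notes in Computer Science} 581, 24--48, 1992.

\bibitem{BDFGH}
O.~Bodini, M.~Dien, X.~Fontaine, A.~Genitrini and H.-K.~Hwang, Increasing diamonds, \emph{Lecture Notes in Computer Science} 9644, 207--219, 2016.

\bibitem{Deb}
B.~Deb, Generalised hyperbolic polynomials: combinatorial interpretation and real-rootedness, arXiv:2610.37931, 2026.

\bibitem{HST}
M.~Hirose, N.~Sato and K.~Tasaka, Eisenstein series identities based on partial fraction decomposition, arXiv:1402.1585, 2014.

\bibitem{Hurwitz}
A.~Hurwitz, \"Uber die Entwicklungskoeffizienten der lemniskatischen Funktionen, \emph{Mathematische Annalen} 51, 196--226, 1899.

\bibitem{JY}
B.~R.~Jones and K.~Yeats, Tree hook length formulae, Feynman rules and B-series, arXiv:1412.6053, 2014.

\bibitem{KP2012}
M.~Kuba and A.~Panholzer, Bilabelled increasing trees and hook-length formulas, \emph{European Journal of Combinatorics} 33, 248--258, 2012.

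\bibitem{KP}
M.~Kuba and A.~Panholzer, Combinatorial families of multilabelled increasing trees and hook-length formulas, arXiv:1411.4587, 2014.

\bibitem{KP2020}
M.~Kuba and A.~Panholzer, On bucket increasing trees, clustered increasing trees and increasing diamonds, arXiv:2003.06450, 2020.

\bibitem{Robinson}
P.~L.~Robinson, The lemniscatic functions, arXiv:1902.08614, 2019.

\bibitem{Weil}
A.~Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer, Berlin, 1976.

\bibitem{Zagier}
D.~Zagier, Values of zeta functions and their applications, in \emph{First European Congress of Mathematics, Vol.~II}, Birkh\"auser, Basel, 497--512, 1994.

\end{thebibliography}
\end{document}
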